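\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\allowdisplaybreaks

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bP}{\bar\Phi}

\title{\bf The O'Brien--Fleming Test Is Inadmissible:\\ A Characterization of Admissible Alpha-Spending in Group Sequential Testing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The choice among group sequential boundaries is usually presented as a trade-off: spending the type-1 error early saves samples but costs power. We show that the standard conservative boundary is not on the frontier of this trade-off. With $K$ equally spaced analyses, the O'Brien--Fleming test, one-sided or two-sided and at any level, is admissible if and only if $K\le 2$. For $K\ge3$, another boundary with the same analysis times and the same level has strictly higher power and strictly smaller expected sample size at every alternative. The saving can reach a factor of order $\sqrt{K/\log K}$. We also give a necessary and sufficient condition for any efficacy boundary to be admissible, and show that every inadmissible boundary is dominated by one that spends more at the first analysis. Pocock's test is admissible when the level is small relative to $K$. For large $K$, however, a square-root law for the error spent at the final analysis rules out all the usual smooth one-sided spending functions.
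\end{abstract}

\section{Introduction}

A group sequential test (GST) examines accumulating data at $K$ planned analyses, or looks, and stops as soon as a test statistic crosses a boundary. Many boundaries have the same type-1 error, and the designer must pick one. \citet{pocock} proposed a boundary that is constant on the scale of the $z$-statistic. \citet{obf} proposed one that is constant on the scale of the cumulative sum, which makes early rejection much harder. \citet{ld} recast such choices as alpha-spending functions. The O'Brien--Fleming boundary and its spending-function version have become the usual choice in confirmatory clinical trials; see \citet{jtbook} for background.

These boundaries are normally compared by weighing one criterion against another. At a given maximum sample size, Pocock's test stops sooner when the effect is large, and the O'Brien--Fleming test has more power. Work on optimal design resolves the conflict by fixing an objective, such as the expected sample size at one effect size or averaged over several \citep{wt,ej,bj,he}. Recently, \citet{ham} minimized the expected sample size at a single alternative by mixed-integer programming. In their experiments the optimal design spent its error much earlier than the classical designs. They left two questions open: under what conditions early spending can be proved to dominate, and what can be guaranteed when the true effect is not the one used in the design.

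An improvement at a chosen effect size does not by itself discredit a classical boundary, because it may be paid for at another effect size. The comparison that requires no such choice is admissibility. A design is inadmissible if another one, with the same looks and no larger type-1 error, is at least as good in both power and expected sample size at every effect size, and better somewhere. We answer both questions in this sense, for normal data with known variance.

Our first result is an exact criterion for admissibility (Theorem~\ref{thm:criterion}). Whenever it fails, the design is dominated by one that spends more at the first look. Our main result is that the O'Brien--Fleming test fails it for every $K\ge3$ and every level (Theorem~\ref{thm:obf}). The improvement can be large. When the level is small and there are many looks, a single dominating design attains the smallest possible expected sample size to first order at all effect sizes, which the O'Brien--Fleming test misses by an unbounded factor (Theorem~\ref{thm:gain} and Corollary~\ref{cor:gain}). Pocock's test, in contrast, is admissible at small levels (Proposition~\ref{prop:pocock}). Finally, a regular one-sided spending function can stay admissible as $K$ grows only if it leaves $K^{-1/2+o(1)}$ for the last look (Theorem~\ref{thm:sqrt}). The usual ones leave an amount of order $1/K$.

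The closest earlier work is decision-theoretic. \citet{bcs79} studied admissibility when the risk is the pair of error probability and expected sample size, and showed that the optimal one-sided fixed-sample $z$-test is admissible. \citet{bcs80} derived complete classes of sequential tests when the two risks are added. \citet{tm} showed that a likelihood ratio boundary cannot be beaten by a test with the same error spending; we use this fact in Lemma~\ref{lem:reduction}. \citet{jt06} proved that admissible designs are Bayes when finitely many effect sizes are considered. The last two papers used GSTs to improve on adaptive designs. Our criterion also rests on the classical link between admissible and Bayes rules, but it is exact over the whole unbounded range of effects and is explicit enough to settle particular boundaries. We are not aware of an earlier proof that a classical GST boundary is uniformly dominated.

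\paragraph{Organization of the paper.} Section~\ref{sec:adm} sets up the problem and states the criterion. Section~\ref{sec:obf} treats the O'Brien--Fleming test and the size of the improvement. Section~\ref{sec:general} treats Pocock's test and general spending functions, and Section~\ref{sec:conc} concludes. All proofs are in the appendices.

\paragraph{Notation.} The standard normal density and distribution function are $\varphi$ and $\Phi$. We put $\bP=1-\Phi$, $z_\alpha=\bP^{-1}(\alpha)$, and
\[
\Psi(d)=\int_0^\infty y\,\varphi(y+d)\,dy=\varphi(d)-d\,\bP(d).
\]
We write $x^\pm=\max(\pm x,0)$, $\I(E)$ for the indicator of $E$, and $\E[Y;E]=\E[Y\I(E)]$. All measures are nonnegative.

\section{Admissibility for Sequential $z$-tests}\label{sec:adm}

Fix information times $0<t_1<\dots<t_K$ and let $\Delta_k=t_k-t_{k-1}$. The cumulative sum at look $k$ is $X_k=\theta t_k+B(t_k)$, where $B$ is a standard Brownian motion and $\theta$ is the effect size. The likelihood ratio of $\theta$ against $0$, based on all data up to look $k$, is $\exp(\theta X_k-\theta^2t_k/2)$. This covers one-sample and two-sample $z$-tests. The unit of information is arbitrary, and we rescale it when convenient.

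We test $H_0:\theta=0$. In the \emph{one-sided} problem the parameter space is $[0,\infty)$ and we put $W_k=X_k$. In the \emph{two-sided} problem it is $\R$ and we put $W_k=|X_k|$.

A \emph{test} consists of a stopping look $\tau\le K$ and a decision made at that look. It may be randomized, may use all past data, and may stop early either to accept or to reject. Its power function and expected sample size are
\[
\pi(\theta)=\PP_\theta(\text{reject }H_0),\qquad N(\theta)=\E_\theta\,t_\tau .
\]
It \emph{spends} $\alpha_k=\PP_0(\text{reject at look }k)$ at look $k$, and its level is $\alpha=\sum_k\alpha_k$.

The \emph{boundary design} $b\in\R^K$ rejects at the first look with $W_k\ge b_k$, and accepts at look $K$ if there is no such look. In the two-sided problem we require all $b_k>0$. The cutoffs on the $z$-scale are $c_k=b_k/\sqrt{t_k}$. With equally spaced looks, the O'Brien--Fleming test has $b_1=\dots=b_K$ and Pocock's test has $c_1=\dots=c_K$. A one-sided boundary design has increasing power, so it also has level $\alpha$ for the null hypothesis $\theta\le0$.

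\begin{definition}
A test with characteristics $(\pi',N')$ \emph{dominates} one with characteristics $(\pi,N)$ if
\[
\pi'(0)\le\pi(0),\qquad \pi'(\theta)\ge\pi(\theta)\ \text{ for all }\theta\ne0,\qquad N'(\theta)\le N(\theta)\ \text{ for all }\theta,
\]
and at least one of these inequalities is strict. It \emph{strictly improves} on it if $\pi'(0)=\pi(0)$ and every other inequality is strict. A test is \emph{admissible} if no test with the same information times dominates it.
\end{definition}

\subsection{The Two Marginal Effects of a Look}

Let $\ell=\exp$ and $\omega(\theta)=\min(\theta,1)$ in the one-sided problem. Let $\ell=\cosh$ and $\omega(\theta)=\min(\theta^2,1)$ in the two-sided problem. Fix a boundary design $b$ and put
\[
L_\theta(t,w)=e^{-\theta^2t/2}\ell(\theta w),\qquad
\rho_\theta(w)=\frac{\ell(\theta w)}{\ell(\theta b_K)},\qquad
f_\theta(w)=\frac{(1-\rho_\theta(w))^+}{\omega(\theta)} .
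\]
We extend $f_\theta$ to $\theta\in[0,\infty]$ by taking limits. Thus $f_\infty(w)=\I(w<b_K)$, and $f_0(w)$ is $(b_K-w)^+$ in the one-sided problem and $(b_K^2-w^2)^+/2$ in the two-sided problem.

Under $H_0$ the sequence $W_k$ is a Markov chain. Let $\E_{k,w}$ denote expectation for this chain started from $W_k=w$. For $k<K$, let $\mathcal A_k$ be the event that $W_i<b_i$ for all $i>k$. Let $\tau_k$ be the first $i>k$ with $W_i\ge b_i$, or $K$ if there is none. Define
\begin{equation}\label{eq:pe}
p_k(\theta,w)=\E_{k,w}\big[f_\theta(W_K);\mathcal A_k\big],\qquad
e_k(\theta,w)=\E_{k,w}\sum_{i=k}^{\tau_k-1}\Delta_{i+1}L_\theta(t_i,W_i).
\end{equation}
We abbreviate $p_k(\theta)=p_k(\theta,b_k)$ and $e_k(\theta)=e_k(\theta,b_k)$, and collect these in vectors $p(\theta),e(\theta)\in\R^{K-1}$.

To interpret them, suppose that we lower $b_k$ slightly and raise $b_K$ to restore the level. Per unit of null probability newly stopped at look $k$, the expected sample size falls by $e_k(\theta)$ and the power falls by $\omega(\theta)L_\theta(t_K,b_K)\,p_k(\theta)$. So $e$ is the benefit of stopping earlier and $p$ is its price.

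\subsection{Characterization of Admissible Boundaries}

\begin{theorem}\label{thm:criterion}
Let $K\ge2$. A boundary design is admissible if and only if there are finitely supported measures $H\neq0$ on $[0,\infty]$ and $G$ on $[0,\infty)$ such that
\begin{equation}\label{eq:cert}
\int p_1\,dH\ \ge\ \int e_1\,dG,\qquad\quad \int p_k\,dH=\int e_k\,dG\quad(2\le k\le K-1).
\end{equation}
If no such measures exist, the design is strictly improved by a boundary design that spends more at the first look.
\end{theorem}

The theorem holds for arbitrary information times. Its last statement has a converse: a dominating test never spends less at the first look (Lemma~\ref{lem:dom}). The endpoints $\theta=0$ and $\theta=\infty$, and the inequality at $k=1$, account for the constraints imposed by very small and very large effects.

\section{The O'Brien--Fleming Test}\label{sec:obf}

\subsection{Inadmissibility}

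\begin{theorem}\label{thm:obf}
For every $\alpha\in(0,1)$, in both the one-sided and the two-sided problem, the level-$\alpha$ O'Brien--Fleming test with $K$ equally spaced looks is admissible if and only if $K\le2$. For $K\ge3$ it is strictly improved by a boundary design that spends more at the first look.
\end{theorem}

The reason is a pair of inequalities. In the one-sided problem, for every $\theta$,
\begin{equation}\label{eq:gap}
\frac{p_{K-2}(\theta)}{p_{K-1}(\theta)}\le\frac{1+\sqrt2}{2}\approx1.21,
\qquad
\frac{e_{K-2}(\theta)}{e_{K-1}(\theta)}\ge\frac32-\frac1{4\pi}\approx1.42 .
\end{equation}
A marginal rejection at look $K-2$ saves at least $1.42$ times as much sampling as one at look $K-1$, but costs at most $1.21$ times as much power. Adding one unit of the former and withdrawing $1.3$ units of the latter therefore gains on both counts, whatever the effect size.

The argument involves only the last three looks, so it applies to many other boundaries. Suppose $K\ge3$ and the last two groups have equal size. Take that size as the unit, so that $\Delta_{K-1}=\Delta_K=1$. Let
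\[
d_1=b_{K-2}-b_{K-1},\qquad d_2=b_{K-1}-b_K .
\]
Put $\bar y=\infty$ in the one-sided problem and $\bar y=2b_{K-1}$ in the two-sided problem. Define
\begin{align*}
R(d_1,d_2)&=\frac1{\Psi(d_2)}\int_0^\infty\varphi(x+d_1)\Psi(d_2-x)\,dx,\\
S(d_1,\bar y)&=1+\bP(d_1)-\tfrac12\big(d_1^-+\Psi(d_1)\big)^2-\bP(d_1+\bar y).
\end{align*}

\begin{proposition}\label{prop:three}
If $R(d_1,d_2)<S(d_1,\bar y)$, the design is inadmissible. When $\bar y\ge2$, this inequality holds in each of the following cases:
(a) $d_1\ge0$ and $d_2\le1/4$;
(b) $|d_1|,|d_2|\le\epsilon_0$, where $\epsilon_0>0$ is an absolute constant.
\end{proposition}

An alpha-spending function $A$ defines the boundary design with $\alpha_1+\dots+\alpha_k=A(t_k/t_K)$. The spending-function versions of the O'Brien--Fleming test are $A(t)=\kappa\bP(z_{\alpha/\kappa}/\sqrt t)$. The choice $\kappa=2$ is that of \citet{ld}, and $\kappa=1$ is the one-sided benchmark in \citet{ham}.

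\begin{corollary}\label{cor:others}
Take equally spaced looks, in either problem.

(i) For fixed $K\ge3$ and $\kappa\geq1$, the spending function $\kappa\bP(z_{\alpha/\kappa}/\sqrt t)$ gives an inadmissible design for all sufficiently small $\alpha$.

(ii) For fixed $\alpha<1/2$ and $\delta\in[0,1/2]$, the boundary $b_k\propto k^\delta$ of \citet{wt} is inadmissible for all sufficiently large $K$. This includes Pocock's test.
\end{corollary}

At a given level, condition (a) can be read off the cutoffs. Table~\ref{tab:ld} does this for the standard Lan--DeMets designs at one-sided level $0.025$. All three are inadmissible.

\begin{table}[ht]
\centering
\begin{tabular}{c|l|cc}
$K$ & cutoffs $c_1,\dots,c_K$ & $d_1$ & $d_2$\\\hline
3 & 3.710, 2.511, 1.993 & 0.16 & 0.10\\
4 & 4.333, 2.963, 2.359, 2.014 & 0.10 & 0.06\\
5 & 4.877, 3.357, 2.680, 2.290, 2.031 & 0.06 & 0.04
\end{tabular}
\caption{The usual tabulated cutoffs for $\kappa=2$ and $\alpha=0.025$, with the decrements of $b_k=c_k\sqrt k$ over the last three looks.}
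\label{tab:ld}
\end{table}

\subsection{Size of the Improvement}

The O'Brien--Fleming cutoffs are $c_k=c_K\sqrt{K/k}$, so the early ones are very large. The next theorem shows that all of them can be brought down to about $c_{K-2}$ with no loss at any effect size, and that they cannot be brought much lower.

\begin{theorem}\label{thm:gain}
Consider the one-sided O'Brien--Fleming test with $t_k=k$, $K\ge3$ and $\alpha\le1/4$.

(i) It is strictly improved by a boundary design whose cutoffs satisfy
\[
(c_k')^2\le c_{K-2}^2+6\log K+2\log c_K+C\qquad\text{for all }k\le K,
\]
where $C$ is an absolute constant.

(ii) Every boundary design that dominates it has $c_k'\ge c_{K-2}-C_K$ for all $k\le K-2$, where $C_K$ depends only on $K$.
\end{theorem}

\begin{corollary}\label{cor:gain}
Let $N$ and $N'$ be the expected sample sizes of the O'Brien--Fleming test and of the design in Theorem~\ref{thm:gain}(i).

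(i) For fixed $\alpha$ and all large $K$, we have $\sup_\theta N(\theta)/N'(\theta)\ge c\sqrt{K/\log K}$, where $c>0$ does not depend on $K$.

(ii) Let $\alpha\to0$ and $K\to\infty$ with $\log K=o(\log(1/\alpha))$. For each fixed $\lambda>0$, at $\theta=\lambda z_\alpha/\sqrt K$,
\[
N(\theta)/K\to\min(1,\lambda^{-1}),\qquad N'(\theta)/K\to\min(1,\lambda^{-2}).
\]
No sequence of level-$\alpha$ tests that accept only at the last look has a limit inferior below $\min(1,\lambda^{-2})$.
\end{corollary}

The dominating design does not depend on $\lambda$. In the regime of part (ii) it is thus as fast, to first order, as a boundary optimized with knowledge of the true effect, and it still has more power than the O'Brien--Fleming test at every alternative. At $\lambda=2$ it needs half as many samples.

\section{General Alpha-Spending Functions}\label{sec:general}

\subsection{A Fixed Number of Looks}

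The criterion separates the two classical designs.

\begin{proposition}\label{prop:pocock}
(i) Pocock's one-sided test with $K=3$ is admissible for every $\alpha\le0.1$.

(ii) Fix the information times, in either problem. For all sufficiently small $\alpha$, the level-$\alpha$ design with $c_1=\dots=c_K$ is admissible. The same holds for the spending function $\alpha A_0(t)$, for any fixed strictly increasing $A_0$ with $A_0(0)=0$ and $A_0(1)=1$.
\end{proposition}

Part (ii) covers the linear and Pocock-type functions of \citet{ld} and the families of \citet{kd} and \citet{hsd}. It includes convex spending functions, so spending late does not in itself make a design inadmissible. The O'Brien--Fleming shape is different because it becomes more and more conservative as $\alpha$ decreases.

\subsection{Many Looks}

When the level is fixed and $K$ grows, admissibility determines the order of the amount spent at the last look.

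\begin{theorem}\label{thm:sqrt}
Consider the one-sided problem with equally spaced looks. Let $A$ be strictly increasing on $[0,1]$ with $A(0)=0$ and $A(1)=\alpha<1/2$. Suppose that $\alpha-A(1-s)\ge s^q$ for some $q>0$ and all small $s>0$. If the design defined by $A$ is admissible along a sequence $K\to\infty$, then along that sequence
\[
\alpha_K=\alpha-A(1-1/K)=K^{-1/2+o(1)} .
\]
In particular, if $A$ has a finite positive left derivative at $1$, the design is inadmissible for all sufficiently large $K$.
\end{theorem}

The last statement applies to every spending function named in this paper. The exponent has a simple explanation. When a fraction $s$ of the information remains, waiting until the end costs order $s$ in sampling. For a path close to the final cutoff, it improves the decision by order $\sqrt s$. An admissible boundary must therefore stay well above its final value until just before the end. The same mechanism shapes the exercise boundary of an American put near expiry \citep{barles}.

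\section{Concluding Remarks}\label{sec:conc}

Part of the debate about early and late spending can be settled without choosing an effect size or a prior. The O'Brien--Fleming test with three or more looks is uniformly dominated by a design that starts spending sooner, and Theorem~\ref{thm:criterion} identifies exactly the boundaries for which this happens. Among the remaining boundaries, the choice does depend on the designer's priorities.

The results have limits. We compare only power and expected sample size, so other reasons for cautious early stopping, such as the need for safety data, are not represented. The designs we classify have no futility boundary, although their competitors may have one, and the variance is known. For the spending-function version of the O'Brien--Fleming test we have covered small levels, many looks, and the designs in Table~\ref{tab:ld}, but not every pair $(K,\alpha)$. We have also not optimized the constants in Theorem~\ref{thm:gain} or computed the largest possible gain at conventional values of $K$ and $\alpha$.

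\clearpage
\begin{center}{\large\bf SUPPLEMENTARY MATERIAL}\end{center}
\appendix

\section{Additional Materials for Section~\ref{sec:adm}}

From now on $\theta\ge0$. In the two-sided problem, $\PP_\theta$ denotes the equal mixture of the laws under $\theta$ and $-\theta$. Boundary designs have even $\pi$ and $N$, so their characteristics are unchanged, and the weak inequalities in the definition of domination survive the averaging.

In both problems the likelihood ratio at look $k$ is now $L_\theta(t_k,W_k)$. It is a $\PP_0$-martingale and a nondecreasing function of $W_k$. Hence every test satisfies
\begin{equation}\label{eq:N}
N(\theta)=t_1+\E_0\sum_{k<\tau}\Delta_{k+1}L_\theta(t_k,W_k),
\end{equation}
and
\begin{equation}\label{eq:ebound}
\Delta_{k+1}L_\theta(t_k,w)\le e_k(\theta,w)\le(t_K-t_k)L_\theta(t_k,w).
\end{equation}
Also, for $t'>t$ and uniformly over bounded $w,w'$,
\begin{equation}\label{eq:early}
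L_\theta(t',w')/L_\theta(t,w)\to0\qquad(\theta\to\infty).
\end{equation}
We have $f_\theta\le\max(1,f_0)$. By dominated convergence, $p_k(\theta,w)$ is jointly continuous for $\theta\in[0,\infty]$, and $e_k(\theta,w)$ is jointly continuous for $\theta\in[0,\infty)$. Both are positive. Finally, the null chain is strictly stochastically monotone: $\PP_0(W_{k+1}>x\mid W_k=w)$ is strictly increasing in $w$ for every $x$ in the interior of the state space.

\subsection{Three Lemmas}

The first lemma is essentially due to \citet{tm}. We include a proof that covers both problems.

\begin{lemma}\label{lem:reduction}
Suppose a test accepts only at look $K$, spends $\alpha_k>0$ at each look, and has level less than $1$. Then the boundary design that spends the same amounts has no smaller power and no larger expected sample size, at every $\theta\ge0$.
\end{lemma}

\begin{proof}
Let $\mu_k(\cdot)=\PP_0(W_k\in\cdot,\ \text{no rejection by look }k)$ for the given test. Let $\tilde\mu_k$ be the same measure with ``by look $k-1$'' in place of ``by look $k$''. Use stars for the boundary design. Corresponding measures have equal total mass.

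We claim that $\mu_k^*(x,\infty)\le\mu_k(x,\infty)$ for all $x$ and $k$. We have $\tilde\mu_1^*=\tilde\mu_1$. If the claim holds at $k-1$, stochastic monotonicity gives $\tilde\mu_k^*(x,\infty)\le\tilde\mu_k(x,\infty)$. The boundary design removes mass $\alpha_k$ from the top, so
\[
\mu_k^*(x,\infty)=\big(\tilde\mu_k^*(x,\infty)-\alpha_k\big)^+\le\big(\tilde\mu_k(x,\infty)-\alpha_k\big)^+\le\mu_k(x,\infty).
\]
This proves the claim. Integrating the nondecreasing function $L_\theta(t_k,\cdot)$ shows that $\PP_\theta(\text{no rejection by look }k)$ is no larger for the boundary design, for every $k$.
\end{proof}

The second lemma turns a first-order gain into an actual gain that holds at all effect sizes at once.

\begin{lemma}\label{lem:perturb}
Let $b$ be a boundary design. Suppose that $v\in\R^{K-1}$ has first nonzero coordinate $v_j>0$, and that
\[
\langle v,p(\theta)\rangle<0\ \text{ for }\theta\in[0,\infty],\qquad
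\langle v,e(\theta)\rangle>0\ \text{ for }\theta\in[0,\infty).
\]
Then $b$ is strictly improved by a boundary design that spends more at look $j$.
\end{lemma}

\begin{proof}
Let $\gamma=-\max_\theta\langle v,p(\theta)\rangle>0$ and $\|v\|=\sum_{k<K}|v_k|$. We first construct a randomized test.

\textbf{Construction.} Let $\mathcal K=\{k<K:v_k\ne0\}\cup\{K\}$. A further coefficient $v_K\in(0,\|v\|]$ is chosen below. For small $\eta>0$ and $k\in\mathcal K$, let $I_k=(b_k-\eta,b_k)$ if $v_k>0$ and $I_k=[b_k,b_k+\eta)$ if $v_k<0$. A bar denotes the average over $w\in I_k$. By continuity, we may take $\eta$ so small that
\begin{equation}\label{eq:pbar}
\sum_{k<K}v_k\bar p_k(\theta)\le-3\gamma/4\qquad\text{for all }\theta\in[0,\infty].
\end{equation}
Let $s_k$ be the null sub-density of $W_k$ on the event that $b$ reaches look $k$. It is positive and continuous.

Draw $J$ uniformly from $\mathcal K\cup\{0\}$, independently of the data. If $J=k\in\mathcal K$, follow $b$ with one exception. When look $k$ is reached with $W_k=w\in I_k$, reverse the decision whether to reject at that look, with probability
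\begin{equation}\label{eq:flip}
\frac{(|\mathcal K|+1)\,a\,|v_k|}{\eta\,s_k(w)} .
\end{equation}
Here $a>0$ is any number for which these probabilities are at most $1$. The reversed paths have null mass $a|v_k|$, spread uniformly over $I_k$.

If $J=0$, follow $b$. For later use we allow extra rejections in this branch, subject to one condition. Let $\nu$ be the null sub-distribution of $W_K$ on the event that an extra rejection occurs and $b$ would have accepted. We require
\begin{equation}\label{eq:slack}
\int f_\theta\,d\nu\le a\gamma/4\qquad\text{for all }\theta\in[0,\infty].
\end{equation}
For the present lemma, make no extra rejections. The branches are disjoint, so their effects add exactly. Let $(\pi',N')$ be the characteristics of the resulting test.

\textbf{Expected sample size.} By \eqref{eq:N},
\[
N'(\theta)-N(\theta)\le-a\sum_{k<K}v_k\bar e_k(\theta).
\]
By \eqref{eq:ebound} and \eqref{eq:early}, the positive term $k=j$ outweighs the others for all $\theta\ge\theta_1$, where $\theta_1$ does not depend on small $\eta$. On $[0,\theta_1]$ the sum converges uniformly to $\langle v,e(\theta)\rangle>0$ as $\eta\to0$. So $N'<N$ everywhere if $\eta$ is small.

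\textbf{Level.} We obtain $\pi'(0)=\pi(0)$ by choosing
\begin{equation}\label{eq:vK}
v_K=-\sum_{k<K}v_k\bar p_k(\infty)-\nu(\R)/a .
\end{equation}
By \eqref{eq:pbar} and \eqref{eq:slack}, $\gamma/2\le v_K\le\|v\|$.

\textbf{Power.} For $\theta>0$ put $\Gamma(\theta)=(\pi'(\theta)-\pi(\theta))/(aL_\theta(t_K,b_K))$. Both tests accept only at look $K$, so
\begin{equation}\label{eq:Gamma}
\Gamma(\theta)=\sum_{k\in\mathcal K,\,k<K}\frac{v_k}{\eta}\int_{I_k}\E_{k,w}[\rho_\theta(W_K);\mathcal A_k]\,dw+\frac{v_K}{\eta}\int_{I_K}\rho_\theta(w)\,dw+\frac1a\int\rho_\theta\,d\nu .
\end{equation}
For states $w<b_K$ we have $e^{-\theta(b_K-w)}\le\rho_\theta(w)\le2e^{-\theta(b_K-w)}$. Under $\E_{k,w}$ the density of $W_K$ is at most $2(2\pi\Delta_K)^{-1/2}$. Using $(1-e^{-x})/x\ge1/(1+x)$, we get
\[
\Gamma(\theta)\ge\frac{\gamma/2}{1+\theta\eta}-\frac{C_1}{\theta},\qquad C_1=4\|v\|(2\pi\Delta_K)^{-1/2}.
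\]
If $\eta\le\gamma/(4C_1)$, this is positive for all $\theta>\theta_0:=4C_1/\gamma$.

For $0<\theta\le\theta_0$, substitute $\rho_\theta=1-\omega(\theta)f_\theta$ in \eqref{eq:Gamma}. The constant terms cancel by \eqref{eq:vK}, leaving
\[
\frac{\Gamma(\theta)}{\omega(\theta)}=-\sum_{k<K}v_k\bar p_k(\theta)-\frac{v_K}{\eta}\int_{I_K}f_\theta(w)\,dw-\frac1a\int f_\theta\,d\nu
\ \ge\ \frac\gamma2-\|v\|f_\theta(b_K-\eta).
\]
As $\eta\to0$, $f_\theta(b_K-\eta)\to0$ uniformly on $[0,\theta_0]$. So $\pi'(\theta)>\pi(\theta)$ for all $\theta>0$ if $\eta$ is small. The choice of $\eta$ did not involve $a$ or $\nu$.

\textbf{Removing the randomization.} Because of the branch $J=K$, the test spends at least $\alpha_k/(|\mathcal K|+1)>0$ at every look $k$. With no extra rejections it spends $\alpha_j+av_j$ at look $j$. Lemma~\ref{lem:reduction} now gives the required boundary design.
\end{proof}

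\begin{lemma}\label{lem:dom}
Let $K\ge2$. Suppose a test with stopping look $\tau'$ dominates a boundary design $b$ with stopping look $\tau$. Then, almost surely, it accepts only at look $K$, and $\tau'=1$ on $\{W_1\ge b_1\}$. Moreover,
\begin{equation}\label{eq:fdom}
\E_0[f_\theta(W_K);\tau'=K]\ge\E_0[f_\theta(W_K);\tau=K]\qquad\text{for all }\theta\in[0,\infty].
\end{equation}
\end{lemma}

\begin{proof}
If the test accepts at a look $k<K$ with positive probability, it does so with $W_k$ in some bounded set. By \eqref{eq:early}, $1-\pi'(\theta)$ then exceeds $L_\theta(t_K,b_K)\ge1-\pi(\theta)$ for large $\theta$. This contradicts domination.

If $\PP_0(\tau'>1,W_1>b_1+\epsilon)>0$ for some $\epsilon>0$, then $N'(\theta)-t_1$ is at least a positive constant times $L_\theta(t_1,b_1+\epsilon)$. But $N(\theta)-t_1\le t_KL_\theta(t_1,b_1)$. This is again a contradiction for large $\theta$.

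Let $\mathcal A'\subseteq\{\tau'=K\}$ be the acceptance event of the dominating test. For $0<\theta<\infty$,
\begin{align}
\omega(\theta)\E_0[f_\theta(W_K);\tau'=K]&\ge\E_0[1-\rho_\theta(W_K);\mathcal A']
=1-\pi'(0)-\frac{1-\pi'(\theta)}{L_\theta(t_K,b_K)}\notag\\
&\ge1-\pi(0)-\frac{1-\pi(\theta)}{L_\theta(t_K,b_K)}=\omega(\theta)\E_0[f_\theta(W_K);\tau=K].\label{eq:chain}
\end{align}
The cases $\theta=0$ and $\theta=\infty$ follow by dominated convergence.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:criterion}}\label{app:criterion}

\textbf{Necessity.} Normalize $p(\theta)$ and $e(\theta)$ so that their coordinates sum to one. By \eqref{eq:ebound} and \eqref{eq:early}, the normalized $e(\theta)$ tends to $u_1=(1,0,\dots,0)$ as $\theta\to\infty$. Let $\mathcal P$ be the convex hull of the normalized $p(\theta)$, $\theta\in[0,\infty]$. Let $\mathcal E$ be the convex hull of $u_1$ and the normalized $e(\theta)$, $\theta\in[0,\infty)$. Both sets are compact.

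A common point of $\mathcal P$ and $\mathcal E$ yields measures satisfying \eqref{eq:cert}. If there are no such measures, the two sets are therefore strictly separated by an affine function. On the simplex an affine function is linear, so some $v$ has $\langle v,\cdot\rangle<0$ on $\mathcal P$ and $\langle v,\cdot\rangle>0$ on $\mathcal E$. In particular $v_1>0$, and Lemma~\ref{lem:perturb} applies with $j=1$.

\textbf{Sufficiency.} Given $H$ and $G$, put $F=\int f_\theta\,dH$ and $g=\int L_\theta\,dG$. Let $V_K=F$, and for $k<K$ let
\[
U_k(w)=\int p_k(\theta,w)\,dH-\int e_k(\theta,w)\,dG,\qquad V_k(w)=U_k(w)\I(w<b_k).
\]
The Markov property gives
\begin{equation}\label{eq:rec}
U_k(w)=\E_{k,w}V_{k+1}(W_{k+1})-\Delta_{k+1}g(t_k,w).
\end{equation}
The function $V_K$ is nonincreasing and nonconstant. If $V_{k+1}$ has these properties, then $U_k$ is strictly decreasing by \eqref{eq:rec}. For $k\ge2$, condition \eqref{eq:cert} says that $U_k(b_k)=0$. Hence $V_k=U_k^+$, which is again nonincreasing and nonconstant. For $k=1$ it says that $U_1(b_1)\ge0$. By backward induction, $U_k>0$ below $b_k$ for every $k<K$, and $U_k<0$ above $b_k$ for $2\le k<K$.

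For a stopping look $\tau'$, define
\[
\Pi(\tau')=\E_0\Big[F(W_K)\I(\tau'=K)-\sum_{k<\tau'}\Delta_{k+1}g(t_k,W_k)\Big].
\]
Telescoping with \eqref{eq:rec} gives
\begin{equation}\label{eq:tele}
\E_0V_1(W_1)-\Pi(\tau')=\sum_{k<K}\E_0\Big[U_k(W_k)\big(\I(W_k<b_k)-\I(\tau'>k)\big);\ \tau'\ge k\Big].
\end{equation}
The right side vanishes for the stopping look $\tau$ of $b$.

Suppose now that $\tau'$ belongs to a dominating test. By Lemma~\ref{lem:dom}, it stops at look $1$ when $W_1\ge b_1$. So every integrand in \eqref{eq:tele} is nonnegative, and $\Pi(\tau')\le\Pi(\tau)$, with equality only if $\tau'=\tau$ almost surely. On the other hand, \eqref{eq:fdom}, \eqref{eq:N} and $N'\le N$ give $\Pi(\tau')\ge\Pi(\tau)$. Thus $\tau'=\tau$.

Equality then holds throughout \eqref{eq:chain}, which forces $\mathcal A'=\{\tau=K,W_K<b_K\}$ almost surely. The two tests coincide, so no inequality in the definition of domination is strict. This is a contradiction. \qed

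\section{Additional Materials for Section~\ref{sec:obf}}

\subsection{Proof of Proposition~\ref{prop:three}}

We show that, for all $\theta$,
\begin{equation}\label{eq:RS}
p_{K-2}(\theta)\le R(d_1,d_2)\,p_{K-1}(\theta),\qquad e_{K-2}(\theta)\ge S(d_1,\bar y)\,e_{K-1}(\theta).
\end{equation}
If $R<r<S$, Lemma~\ref{lem:perturb} then applies with $v=(0,\dots,0,1,-r)$.

We work with the signed walk $X$. Started from $X_{K-2}=b_{K-2}$, the distance $x=b_{K-1}-X_{K-1}$ has density $\varphi(x+d_1)$, and the design continues exactly when $0<x<\bar y$. Given $x$, the distance $y=b_K-X_K$ has density $\varphi(y-x+d_2)$.

\textbf{The power ratio.} For $y>0$, let $\psi(y)=f_\theta(b_K-y)$ in the one-sided problem and $\psi(y)=f_\theta(|b_K-y|)$ in the two-sided problem. In the first case $\psi$ is nonnegative and concave on $(0,\infty)$. In the second it is nonnegative and concave on $(0,2b_K)$ and zero beyond. In both cases $\psi(y)/y$ is nonincreasing. We have
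\[
p_{K-1}(\theta)=\int_0^\infty\psi(y)\varphi(y+d_2)\,dy,\qquad p_{K-2}(\theta)\le\int_0^\infty\psi(y)h(y)\,dy,
\]
where $h(y)=\int_0^\infty\varphi(x+d_1)\varphi(y-x+d_2)\,dx$. The ratio
\[
\frac{h(y)}{\varphi(y+d_2)}=\int_0^\infty\varphi(x+d_1)e^{x(y+d_2)-x^2/2}\,dx
\]
is increasing in $y$. Apply Chebyshev's inequality for oppositely ordered functions to this ratio and $\psi(y)/y$, under the measure $y\varphi(y+d_2)\,dy$. It gives
\[
\frac{p_{K-2}(\theta)}{p_{K-1}(\theta)}\le\frac{\int_0^\infty yh(y)\,dy}{\int_0^\infty y\varphi(y+d_2)\,dy}=R(d_1,d_2).
\]
In the one-sided problem, equality holds at $\theta=0$.

\textbf{The sample size ratio.} We have $e_{K-1}(\theta)=L_\theta(t_{K-1},b_{K-1})$. Since $|(\log\ell)'|\le1$ and $\ell$ is increasing on the state space,
\begin{align*}
\frac{e_{K-2}(\theta)}{e_{K-1}(\theta)}&\ge e^{\theta^2/2-\theta d_1^-}+\int_0^{\bar y}\varphi(x+d_1)e^{-\theta x}\,dx\\
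&\ge1+\frac{\theta^2}2-\theta d_1^-+\bP(d_1)-\bP(d_1+\bar y)-\theta\Psi(d_1).
\end{align*}
The second line uses $e^u\ge1+u$. Its minimum over $\theta$ is $S(d_1,\bar y)$. This proves \eqref{eq:RS}.

\textbf{Case (b).} When $d_1=d_2=0$, the function $h$ is $h_0(y)=2^{-1/2}\varphi(y/\sqrt2)\Phi(y/\sqrt2)$. Direct integration gives $\int_0^\infty h_0=3/8$ and $\int_0^\infty yh_0(y)\,dy=\varphi(0)(1+\sqrt2)/2$. Therefore
\begin{equation}\label{eq:00}
R(0,0)=\frac{1+\sqrt2}2<1.208,\qquad S(0,\bar y)=\frac32-\frac1{4\pi}-\bP(\bar y)>1.42-\bP(\bar y).
\end{equation}
This proves \eqref{eq:gap}. Also $S(0,2)>1.397$. Case (b) follows by continuity, because $S$ is nondecreasing in $\bar y$.

\textbf{Case (a).} Let $\varrho=2\bP(d_1)\le1$. On $(0,\infty)$, the density $\varphi(x+d_1)/\bP(d_1)$ has a nonincreasing ratio to the half-normal density. Hence $\int_0^\infty\chi(x)\varphi(x+d_1)\,dx\le\varrho\int_0^\infty\chi(x)\varphi(x)\,dx$ for every nondecreasing $\chi\ge0$. Taking $\chi(x)$ to be $\Psi(d_2-x)$, $x$, and $\I(x>\bar y)$ gives
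\[
R(d_1,d_2)\le\varrho R(0,d_2),\qquad S(d_1,\bar y)\ge1+\frac\varrho2-\frac{\varrho^2}{4\pi}-\varrho\bP(\bar y)\ge\varrho S(0,\bar y).
\]
The function $\Psi$ is log-concave, so $R(0,d_2)$ is nondecreasing in $d_2$. For $d>0$,
\[
\Psi(d)R(0,d)=\int_d^\infty(y-d)h_0(y)\,dy=\int_0^\infty yh_0(y)\,dy-\frac{3d}8+\int_0^d(d-y)h_0(y)\,dy .
\]
Since $h_0<0.2821$, at $d=1/4$ this is less than $0.4816-0.09375+0.2821/32<0.3967$. As $\Psi(1/4)>0.2863$, we get $R(0,1/4)<1.386<S(0,2)$. \qed

\subsection{Proof of Theorem~\ref{thm:obf}}

For $K=1$, the test is the almost surely unique most powerful test of $\PP_0$ against $\PP_1$, so it is admissible. For $K=2$, condition \eqref{eq:cert} holds with $G=0$.

Let $K\ge3$ and $t_k=k$, so that $d_1=d_2=0$. If $\bar y\ge1$, which includes the one-sided problem, then \eqref{eq:00} gives $S(0,\bar y)>1.26>R(0,0)$. Proposition~\ref{prop:three} shows that the test is inadmissible.

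It remains to treat the two-sided problem with $\bar y<1$. Here $e_{K-2}(\theta)/e_{K-1}(\theta)\ge e^{\theta^2/2}\ge1$. Comparing the two densities of $y$ on $(0,\bar y)$ gives
\[
\frac{p_{K-2}(\theta)}{p_{K-1}(\theta)}\le\sup_{0<y<1}\int_0^1\varphi(x)\frac{\varphi(y-x)}{\varphi(y)}\,dx\le\big(\Phi(1)-\tfrac12\big)e^{1/2}<0.6 .
\]
So Lemma~\ref{lem:perturb} applies with $v=(0,\dots,0,1,-0.8)$.

In all cases, the statement about the first look now follows from Theorem~\ref{thm:criterion}. \qed

\subsection{Proof of Corollary~\ref{cor:others}}

Take $t_k=k$. In each part we show that $d_1,d_2\to0$ and $b_{K-1}\to\infty$, and apply Proposition~\ref{prop:three}(b).

(i) Let $x_k=z_{\alpha/\kappa}\sqrt{K/k}$. We have $\alpha_k\le\PP_0(W_k\ge b_k)\le A(k/K)=\kappa\bP(x_k)$, and $\alpha_k/A(k/K)\to1$ as $\alpha\to0$. So $\bP(c_k)/\bP(x_k)$ stays bounded away from $0$ and $\infty$ while $x_k\to\infty$. This forces $c_k-x_k\to0$, that is, $b_k-z_{\alpha/\kappa}\sqrt K\to0$.

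(ii) Since $\bP(c_K)\le\alpha$, we have $c_K\ge z_\alpha>0$. It is the smallest cutoff, so $\alpha\le2K\bP(c_K)$ and $c_K=O(\sqrt{\log K})$. Hence $b_{K-1}\to\infty$ and $|d_1|+|d_2|=O(b_K/K)=O(c_K/\sqrt K)\to0$. \qed

\subsection{Proof of Theorem~\ref{thm:gain}}

Write $b$ for the common boundary value. Then $b\ge z_{1/4}\sqrt K$, so $b>1$ and $\sqrt K<2b$.

\textbf{Part (i).} Use the construction in Lemma~\ref{lem:perturb} with $v=(0,\dots,0,1,-1.3)$, as permitted by \eqref{eq:gap}. The quantities $p_k(\theta,b+u)$ and $e_k(\theta,b+u)/L_\theta(K,b)$ depend only on $K-k$, $\theta$ and $u$. So $\gamma$ is an absolute constant, and $\eta\le1$ can be taken to be one as well.

Next we bound the densities $s_k$ from below. Given $X_k=w$, the increments are exchangeable, and almost surely exactly one of their $k$ cyclic shifts has $X_i<iw/k$ for all $1\le i<k$ \citep{spitzer}. For $0\le w\le b$, such a path reaches look $k$. Therefore
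\[
s_{K-2}(w)\ge m:=K^{-3/2}\varphi(c_{K-2})\qquad\text{for }w\in[b-1,b].
\]
Since $s_{k+1}(w)\ge\int_{b-1}^bs_k(x)\varphi(w-x)\,dx$, both $s_{K-1}$ and $s_K$ are at least $\varphi(2)^2m$ on $[b-1,b+1]$. By \eqref{eq:flip}, we may take $a=\kappa_1m$ for a small absolute constant $\kappa_1>0$.

We now use the branch $J=0$, which has probability $1/4$. Put $\epsilon=a\gamma/(16Kb)$. In this branch, select at most one look, independently of the data, with each $k\le K-2$ having probability $4\epsilon$. Reject at the selected look if it is reached. Then $\nu$ is at most $K\epsilon$ times the null law of $X_K$, so
\[
\int f_\theta\,d\nu\le K\epsilon\big(1+\E_0(b-X_K)^+\big)\le K\epsilon(1+b+\sqrt K)\le a\gamma/4 .
\]
Thus \eqref{eq:slack} holds, and the test strictly improves on the O'Brien--Fleming test.

It spends at least $3\epsilon/4$ at each look $k\le K-2$. At each of the last two looks it spends at least $\alpha_k/4\ge\varphi(2)^2m/4$. So it spends at least $\kappa_2m/(Kb)$ at every look, with $\kappa_2>0$ absolute. The boundary design given by Lemma~\ref{lem:reduction} has positive cutoffs, because its level is below $1/2$. Hence
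\[
e^{-(c_k')^2/2}\ge\bP(c_k')\ge\kappa_2m/(Kb).
\]
Taking logarithms and using $b=c_K\sqrt K$ proves (i).

\textbf{Part (ii).} Let $\tau$ and $\tau'$ be the stopping looks of the O'Brien--Fleming test and of a dominating boundary design $b'$. Put $Q=\PP_0(\tau\le K-2)$ and $Q'=\PP_0(\tau'\le K-2)$. Define $z'>0$ by $\bP(z')=Q'$. Then $c_k'\ge z'$ for $k\le K-2$, so it suffices to show that $z'\ge c_{K-2}-C_K$.

Suppose first that $Q'\le2^{K+2}Q$. The reflection principle gives $Q\le2\bP(c_{K-2})$, so $\bP(z')\le2^{K+3}\bP(c_{K-2})$. The claim follows because $\bP(z'+x)\le e^{-x^2/2}\bP(z')$ for $x\ge0$.

Suppose now that $Q'>2^{K+2}Q$. Take $\theta=\infty$ in \eqref{eq:fdom} and cancel the paths with $\tau=\tau'=K$. This gives
\[
\PP_0(\tau<K=\tau')\ge\PP_0(\tau'<K=\tau,\ X_K<b)\ge2^{-K}(Q'-Q).
\]
For the last step, the event $\{\tau'\le K-2,\ \tau>\tau'\}$ has probability at least $Q'-Q$, and it is enough that all increments after $\tau'$ be negative. So the event $D=\{\tau=K-1,\tau'=K\}$ satisfies
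\[
\PP_0(D)\ge2^{-K}(Q'-Q)-Q\ge2^{-K-1}Q'>0 .
\]
This forces $b'_{K-1}>b$, and hence $\tau'<\tau$ implies $\tau'\le K-2$.

The inequality $N'(1)\le N(1)$ now gives $\PP_1(D)\le K\,\PP_1(\tau'\le K-2)$. The event $D$ is determined at look $K-1$, and $X_{K-1}\ge b$ on it, so $\PP_1(D)\ge e^{b-K/2}\PP_0(D)$. By the Neyman--Pearson lemma and the bound $\varphi(x)/\bP(x)\le1+x^+$,
\[
\PP_1(\tau'\le K-2)\le\bP\big(z'-\sqrt{K-2}\big)\le e^{(1+z')\sqrt{K-2}}\,Q' .
\]
Combining these estimates gives $2^{-K-1}e^{b-K/2}\le Ke^{(1+z')\sqrt{K-2}}$. Since $b=c_{K-2}\sqrt{K-2}$, the claim follows. \qed

\subsection{Proof of Corollary~\ref{cor:gain}}

By the reflection principle, $z_\alpha\le c_K\le z_{\alpha/2}$.

(i) For large $K$ we have $0<c_1'\le\sqrt{7\log K}$. At $\theta=c_1'+\sqrt{2\log K}$, the new design goes beyond the first look with probability at most $1/K$, so $N'(\theta)\le2$. Let $j=\lfloor b/(2\theta)\rfloor$, which is of order $\sqrt{K/\log K}$. For the O'Brien--Fleming test, Kolmogorov's inequality gives
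\[
\PP_\theta(\tau\le j)\le\PP\big(\max_{i\le j}B(i)\ge b/2\big)\le4j/b^2\to0 .
\]
So $N(\theta)\ge j/2$ for large $K$.

(ii) Uniformly in $k$, $X_k/(z_\alpha\sqrt K)-\lambda k/K\to0$ in probability. On this scale the O'Brien--Fleming boundary tends to $1$, which gives the first limit. By Theorem~\ref{thm:gain}(i), the new boundary is at most $(1+o(1))\sqrt{k/K}$, so $\limsup N'(\theta)/K\le\min(1,\lambda^{-2})$.

By the Neyman--Pearson lemma, a level-$\alpha$ test rejects by look $\lfloor tK\rfloor$ with probability at most $\Phi((\lambda\sqrt t-1)z_\alpha)$. This tends to $0$ for $t<\min(1,\lambda^{-2})$, which proves the matching lower bound. \qed

\section{Additional Materials for Section~\ref{sec:general}}

\subsection{Proof of Proposition~\ref{prop:pocock}}

(i) Take $t_k=k$. The common cutoff exceeds $1.28$. So $\delta_1=b_2-b_1>0.53$ and $\delta_2=b_3-b_2>0.40$, and $\delta_1>\delta_2$. At $\theta=\delta_1$,
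\[
\frac{e_1(\delta_1)}{e_2(\delta_1)}=e^{-\delta_1^2/2}+\int_0^\infty\varphi(x-\delta_1)e^{-\delta_1x}\,dx=\frac32e^{-\delta_1^2/2}<1.31 .
\]
Convexity gives $\Psi(-\delta_2-x)\ge\Psi(-\delta_2)+x\Phi(\delta_2)$. Hence
\[
\frac{p_1(0)}{p_2(0)}=R(-\delta_1,-\delta_2)\ge\Phi(\delta_1)+\Phi(\delta_2)\frac{\Psi(-\delta_1)}{\Psi(-\delta_2)}\ge\Phi(0.53)+\Phi(0.40)>1.35 .
\]
So \eqref{eq:cert} holds when $H$ is a unit mass at $0$ and $G$ is a mass $p_2(0)/e_2(\delta_1)$ at $\delta_1$.

(ii) We may assume $K\ge2$. For these designs $\PP_0(W_k\ge b_k)$ lies between a positive constant times $\alpha$ and $\alpha$. So $c_k/z_\alpha\to1$ for every $k$ as $\alpha\to0$. Then $b_i-b_k\to\infty$ for $i>k$, and $p(\infty)\to(1,\dots,1)$.

For $j<K$ put $\theta_j=z_\alpha/\sqrt{t_j}$. By \eqref{eq:ebound},
\[
\log e_k(\theta_j)=\tfrac12z_\alpha^2\Big[1-\big(1-\sqrt{t_k/t_j}\big)^2+o(1)\Big].
\]
The matrix with columns $e(\theta_j)/e_j(\theta_j)$ therefore tends to the identity. For small $\alpha$, the vector $p(\infty)$ is a combination of these columns with positive coefficients. This is \eqref{eq:cert}, with $H$ a unit mass at $\infty$. \qed

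\subsection{Proof of Theorem~\ref{thm:sqrt}}

Take $t_k=k/K$ and write $\beta=b_K$. All probabilities are under $H_0$, and all limits are along the given sequence. Since $\alpha<1/2$, every $b_k$ is positive.

By Theorem~\ref{thm:criterion}, we have the functions $F$, $g$, $U_k$ and $V_k$ of Appendix~\ref{app:criterion}. Rescale $H$ and $G$ by a common factor so that $F(\beta-1)=1$. The function $y\mapsto F(\beta-y)$ is nonnegative, nondecreasing and concave on $(0,\infty)$, so
\begin{equation}\label{eq:Fb}
\min(y,1)\le F(\beta-y)\le\max(y,1)\qquad(y>0).
\end{equation}
Since $V_k\ge U_k$ for $2\le k<K$ and $g(t_k,X_k)$ is a martingale, \eqref{eq:rec} gives
\begin{equation}\label{eq:wait}
U_k(w)\ge\E_{k,w}F(X_K)-(1-t_k)g(t_k,w).
\end{equation}

\textbf{Step 1: the final cutoff.} Fix an interval $I\subset(0,1]$ of positive length. For large $K$, the looks in $I$ together spend at least a positive constant. By the reflection principle, the smallest $b_k$ with $t_k\in I$ is at most a constant $m_I$.

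Take $I=[1-s,1]$, and let $k$ attain this minimum. If $\beta>m_I$, then $k<K$ and
\[
K^{-q}\le\alpha_K\le\PP_0(X_K-X_k\ge\beta-m_I)\le e^{-(\beta-m_I)^2/(2s)} .
\]
So $\beta\le m_I+\sqrt{2qs\log K}$. As $s$ is arbitrary, $\beta=o(\sqrt{\log K})$.

\textbf{Step 2: an upper bound on $g$.} We have $\Pi(\tau)=\E_0V_1(X_1)\ge0$. By \eqref{eq:Fb},
\[
\frac1K\sum_{k\le K/2}\E_0[g(t_k,X_k);\tau>k]\le\E_0F(X_K)\le2+\beta .
\]
Also $\PP_0(\tau>k,X_k\ge-2)>0.4$, and $g$ is nondecreasing in its second argument. So some $k\le K/2$ has $g(t_k,-2)\le C(2+\beta)$, with $C$ absolute. For $t\ge5/8$,
\[
L_\theta(t,x)/L_\theta(t_k,-2)\le e^{\theta(x+2)-\theta^2/16}\le e^{4(x+2)^2}.
\]
Integrating against $G$ gives
\begin{equation}\label{eq:gup}
g(t,x)\le C(2+\beta)\,e^{4(x+2)^2}\qquad(t\ge5/8).
\end{equation}

\textbf{Step 3: the upper bound on $\alpha_K$.} By Step 1, some look $k$ has $t_k\in[3/4,7/8]$ and $b_k\le m$, where $m$ is a constant. Then $U_k(m)\le0$. By \eqref{eq:wait} and \eqref{eq:Fb}, $g(t_k,m)\ge\PP_0(X_K\le-1\mid X_k=m)$, which is bounded away from zero.

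Write $t_k=\lambda\cdot\frac58+(1-\lambda)t_{K-1}$. For large $K$ we have $\lambda\in[1/4,3/4]$. H\"older's inequality gives
\[
g(t_k,m)\le g(5/8,m/\lambda)^\lambda\,g(t_{K-1},0)^{1-\lambda}.
\]
With \eqref{eq:gup}, this shows that $g(t_{K-1},b_{K-1})\ge g(t_{K-1},0)\ge K^{-o(1)}$.

Let $x=\sqrt K(b_{K-1}-\beta)$. If $x>0$, then $U_{K-1}(b_{K-1})=0$ and \eqref{eq:Fb} give
\[
K^{-1-o(1)}\le K^{-1}g(t_{K-1},b_{K-1})=\E_{K-1,b_{K-1}}F(X_K)\le\bP(x)+\Psi(x)\le e^{-x^2/2}.
\]
So $x\le\sqrt{3\log K}$ for large $K$. The density of $X_{K-1}$ is at most $1$. Conditioning on the last increment, we obtain
\[
\alpha_K\le\PP_0(X_{K-1}<b_{K-1},\ X_K\ge\beta)\le(x^++1)/\sqrt K\le K^{-1/2+o(1)} .
\]

\textbf{Step 4: the boundary near the end.} Fix a large constant $M$. By \eqref{eq:gup} and Step 1,
\[
\Lambda:=\max\Big\{1,\ \sup_{t\ge5/8}g(t,\beta+1)\Big\}=K^{o(1)} .
\]
Let $s_*$ be the largest multiple of $1/K$ that exceeds neither $(\bP(M+1)/(2\Lambda))^2$ nor $1/\log K$. Then $s_*\to0$ and $s_*=K^{-o(1)}$. Define $k_*$ by $t_{k_*}=1-s_*$.

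Let $k_*\le k<K$ and $s=1-t_k$. By \eqref{eq:Fb} and \eqref{eq:wait}, for large $K$,
\[
U_k(\beta+M\sqrt s)\ge\sqrt s\,\bP(M+1)-s\Lambda>0 .
\]
Therefore
\begin{equation}\label{eq:bulge}
b_k>\beta+M\sqrt{1-t_k}\qquad(k_*\le k<K).
\end{equation}

\textbf{Step 5: the lower bound on $\alpha_K$.} Put $\xi=\sqrt{2(q+1)\log(1/s_*)}$ and $x_0=\beta-\xi\sqrt{s_*}$. The design spends at least $s_*^q$ after look $k_*$. By \eqref{eq:bulge}, a rejection after that look requires the path to reach $\beta$. A path with $X_{k_*}<x_0$ does so with probability at most $2\bP(\xi)\le s_*^{q+1}$. Hence $\PP_0(\tau>k_*,X_{k_*}\ge x_0)\ge s_*^q/2$.

The function $x\mapsto\PP_0(\tau>k_*\mid X_{k_*}=x)$ is nonincreasing, because raising the endpoint of a Brownian bridge raises the whole path. So it is at least $s_*^q/2$ for all $x\le x_0$. Consider the event
\[
D=\big\{\tau>k_*,\quad X_{k_*}\in[x_0-\sqrt{s_*},\,x_0],\quad X_K\in[\beta,\,\beta+K^{-1/2}]\big\}.
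\]
By Step 1, the density of $X_{k_*}$ is at least $K^{-o(1)}$ on the first interval. The transition density from the first interval to the second is at least $s_*^{-1/2}\varphi(\xi+2)\ge K^{-o(1)}$. So $\PP_0(D)\ge K^{-1/2-o(1)}$.

For $0\le s\le s_*$, the path at time $1-s$ is the linear interpolation of $X_K$ and $X_{k_*}$ plus $Y(s)$, where $Y$ is a Brownian bridge on $[0,s_*]$ independent of $D$. On $D$ the interpolation is at most $\beta+K^{-1/2}$. By \eqref{eq:bulge}, the design rejects exactly at look $K$ if $D$ occurs and
\begin{equation}\label{eq:bridge}
Y(i/K)\le(M-1)\sqrt{i/K}\qquad\text{for all }1\le i<Ks_* .
\end{equation}

Split these indices into at most $1+\log_2K$ blocks $2^l\le i<2^{l+1}$. Write $Y(s)=\tilde B(s)-(s/s_*)\tilde B(s_*)$ for a Brownian motion $\tilde B$. On block $l$, with $u=2^l/K$,
\[
\frac{|Y(i/K)|}{\sqrt{i/K}}\le\frac{\max_{s\le2u}|\tilde B(s)|}{\sqrt u}+\sqrt2\,\frac{|\tilde B(s_*)|}{\sqrt{s_*}} .
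\]
The law of each term on the right does not depend on $l$ or $K$. So the constraints in any one block hold with probability at least $1-\epsilon_M$, where $\epsilon_M\to0$ as $M\to\infty$.

The bridge has nonnegative covariances. Slepian's inequality \citep{slepian} states that the lower orthant probabilities of a centered Gaussian vector with fixed variances are nondecreasing in the covariances. Comparing with independent blocks, we find that \eqref{eq:bridge} has probability at least $(1-\epsilon_M)^{1+\log_2K}$. Thus
\[
\liminf\frac{\log\alpha_K}{\log K}\ge-\frac12+\log_2(1-\epsilon_M).
\]
Letting $M\to\infty$ and combining with Step 3 gives $\alpha_K=K^{-1/2+o(1)}$.

Finally, if $A$ has a finite positive left derivative at $1$, the hypothesis holds with $q=2$ and $\alpha_K$ is of order $1/K$. So only finitely many values of $K$ give an admissible design. \qed

\end{document}
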